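# Stationary measures of one-dimensional quantum walks with position-dependent coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set of all stationary measures of a two-state quantum walk on $\mathbb Z$ whose coins depend on the position and have non-zero entries. We prove that such a measure is a finite sum of measures of generalized eigenfunctions, with one exception: the uniform measure of a walk in a constant irrational electric field. This holds for arbitrary coins under a growth condition on the measure, and for periodic or i.i.d. coins without any growth condition. For periodic coins, every stationary measure is therefore of bounded, quadratic or exponential type. For the Hadamard walk with non-atomic random phases, almost surely every stationary measure is induced by one eigenfunction.

## 1 Introduction

Quantum walks [1] are unitary analogues of random walks. A measure is *stationary* for a quantum walk if some initial state has this position measure at every time. Each generalized eigenfunction with eigenvalue on the unit circle gives such a measure, and transfer matrices compute all of these eigenfunctions [9].

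Komatsu and Konno [11] showed that the eigenfunction measures of the Hadamard walk are of bounded, quadratic polynomial or exponential type. They asked whether the walk has other stationary measures. The difficulty is that stationarity is an infinite system of quadratic equations, while the eigenvalue problem is linear.

We treat all stationary measures, and we let the coin depend on the position. We say that a stationary measure is of *finite type* if it comes from a finite superposition of generalized eigenfunctions. It is then the sum of their measures. Our results are as follows.

**Result 1** (Theorems 1 and 2 in Sect. 5). For arbitrary coins with non-zero entries, a stationary measure satisfying a growth condition is of finite type, unless the walk is an irrational electric walk and the measure is uniform. The exception does occur. The condition holds for every probability measure. If the coins stay away from the diagonal matrices, it holds for every measure of subexponential growth.

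**Result 2** (Theorem 3 in Sect. 5). For periodic coins, every stationary measure is of finite type, and it is of bounded, quadratic or exponential type. No bound on the number of eigenfunctions is valid for all periods.

**Result 3** (Theorem 4 in Sect. 5). For i.i.d. coins whose entries stay away from zero, almost surely every stationary measure is of finite type. For a fixed coin multiplied by non-atomic i.i.d. phases, one eigenfunction suffices.

Section 2 defines the model, and Sect. 3 introduces stationary measures and reviews earlier work. In Sect. 4 we replace a stationary state by a solution over a function field. In Sect. 5 we study the poles of this solution and prove the theorems. Section 6 is a summary.

## 2 Definition of the quantum walks on $\mathbb Z$

For each $x\in\mathbb Z$, take a unitary coin matrix
$$C_x=\begin{bmatrix}a_x&b_x\\ c_x&d_x\end{bmatrix},\qquad a_xb_xc_xd_x\ne0 .$$
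The walk $U$ acts on all functions $\Psi={}^t[\Psi^L,\Psi^R]:\mathbb Z\to\mathbb C^2$ by
$$(U\Psi)^L(x-1)=a_x\Psi^L(x)+b_x\Psi^R(x),\qquad (U\Psi)^R(x+1)=c_x\Psi^L(x)+d_x\Psi^R(x).$$
The measure of $\Psi$ is $\phi(\Psi)(x)=\|\Psi(x)\|^2$. The Hadamard walk has $C_x=H=2^{-1/2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}$.

Multiplying $\Psi^L(x)$ and $\Psi^R(x)$ by phases does not change $\phi$. As in [2], the phases can be chosen recursively so that the diagonal entries become positive. The coins then take the normal form
$$\begin{bmatrix}\rho_x&\alpha_x\\-\bar\alpha_x&\rho_x\end{bmatrix},\qquad \rho_x=|a_x|,\quad \sigma_x:=|\alpha_x|=|b_x|,$$
where
$$\alpha_x\bar\alpha_{x-1}=-b_xc_{x-1},\qquad \frac{\alpha_{x+1}}{\alpha_x}=\frac{b_{x+1}}{b_x}\det C_x. \tag{1}$$

We call the walk *electric* if there are real numbers $\omega,\omega_0$ such that
$$\alpha_{x+2}=e^{i(\omega x+\omega_0)}\alpha_x\qquad(x\in\mathbb Z). \tag{2}$$
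It is *irrational* if $\omega/2\pi\notin\mathbb Q$. The walks $C_x=e^{i\theta x}C$ studied in [3, 4] are electric with $\omega=4\theta$.

## 3 Stationary measure and transfer matrix

### 3.1 Classes of stationary measures

Let $\mathcal M_s(U)$ be the set of $\mu\neq0$ such that $\phi(U^n\Psi)=\mu$ for some $\Psi$ and all $n\ge0$. An *eigenfunction* is a non-zero solution of $U\Psi=\lambda\Psi$ with $|\lambda|=1$. The measures of eigenfunctions form a subset $\widetilde{\mathcal M}_s(U)$ of $\mathcal M_s(U)$.

A measure $\mu\in\mathcal M_s(U)$ is of *finite type* if $\Psi$ can be chosen as a finite sum $\sum_l\Psi^{(l)}$ of eigenfunctions with distinct eigenvalues. Averaging over time then gives
$$\mu=\sum_l\phi(\Psi^{(l)}).$$

We use two alternative hypotheses. The first concerns the growth of $\mu$, and the second concerns only the coins.

**(A)** $\displaystyle\liminf_{x\to+\infty}\mu(x)|a_1\cdots a_x|^2=0$ and $\displaystyle\liminf_{x\to+\infty}\mu(-x)|a_{-1}\cdots a_{-x}|^2=0$.

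**(B)** $0<\inf|b_x|\le\sup|b_x|<1$. Moreover, either $(C_x)$ is periodic, or both $\sum_{y=1}^xb_yc_{y-1}$ and $\sum_{y=1}^xb_{-y}c_{-y-1}$ are unbounded in $x\geq1$.

### 3.2 Transfer matrix

The equation $U\Psi=\lambda\Psi$ is equivalent to
$$\begin{bmatrix}\Psi^L(x)\\ \Psi^R(x+1)\end{bmatrix}=A_x(\lambda)\begin{bmatrix}\Psi^L(x-1)\\ \Psi^R(x)\end{bmatrix},\qquad A_x(\lambda)=\frac1{a_x}\begin{bmatrix}\lambda&-b_x\\ c_x&\lambda^{-1}\det C_x\end{bmatrix}. \tag{3}$$
We have $|\det A_x|=1$, and $\det A_x=1$ in the normal form. If $\inf|a_x|>0$, the squared norm of the left-hand side of (3) is comparable to $\phi(\Psi)(x)$.

### 3.3 Previous study

Stationary measures of walks with a defect appeared in [13]. For a constant coin, uniform measures are stationary [12]. Konno and Takei [14] found quadratic stationary measures. They also determined $\mathcal M_s(U)$ for a constant diagonal coin and posed the problem for the other coins.

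Kawai, Komatsu and Konno [9] described $\widetilde{\mathcal M}_s(U)$ for position-dependent coins, and Kiumi [10] studied eigenvalues for periodically arranged coins. Ide, Konno and Nakayama [8] gave inhomogeneous walks with a uniform eigenfunction measure; their walks satisfy (2) with $\omega=0$. The classification in [11] concerns $\widetilde{\mathcal M}_s(U)$ for constant coins. For coins with non-zero entries, these works do not bound $\mathcal M_s(U)$ from above.

Several ideas used below are borrowed:

- The compactness step in Proposition 2 is the classical argument of symbolic dynamics that produces asymptotic pairs (cf. [16]).
- Following poles through a lattice equation is in the spirit of singularity analysis [5].
- The momentum shift of an electric walk is well known [3].
- Bounding transfer matrices from below by a leading coefficient is Herman's idea [7]; see [4] for electric walks.

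We also use two standard facts. A homomorphism from a subring of a field into $\mathbb C$ extends to a $\mathbb C$-valued place of the field [15, Ch. VII, §3]. The rational functions on a normal projective variety with poles bounded by a fixed divisor form a finite-dimensional space [6, Thm. II.5.19].

## 4 Stationary states for general coin matrices

Throughout this section we fix $\mu\in\mathcal M_s(U)$ and use the normal form.

### 4.1 The space-time lattice and the current

The *vertices* are the points $(x,n)\in\mathbb Z^2$ with $x+n$ even. The vertex $(x,n)$ lies in *column* $x$ and *row* $n$. It is joined to $(x-1,n+1)$ by an $L$-edge and to $(x+1,n+1)$ by an $R$-edge. This is a rotated square lattice, and we call its faces *plaquettes*.

A *solution* is a function $u$ on the edges whose values $L,R$ on the lower edges and $L',R'$ on the upper edges of each vertex $(x,n)$ satisfy
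$$L'=\rho_xL+\alpha_xR,\qquad R'=-\bar\alpha_xL+\rho_xR. \tag{4}$$
We write $u(x,n)={}^t[L,R]$ and $(Tu)(x,n)=u(x,n+2)$. Any two of the four amplitudes at a vertex determine the others linearly. Hence every amplitude is a finite complex linear combination of amplitudes on any given row, and also of amplitudes on any given column.

A *physical state* is a complex solution with $\|u(x,n)\|^2=\mu(x)$ at all vertices. One exists: take a pointwise limit of forward time translates of an orbit that realizes $\mu$. Since a column determines the solution, $\mu(x)>0$ for all $x$.

**Lemma 1.** *If a non-zero polynomial in $T$ annihilates a physical state $u$, then $\mu$ is of finite type.*

**Proof.** Put $\Psi_n(x)=u(x,n)$ if $x+n$ is even, and $\Psi_n(x)=u(x,n+1)$ otherwise. This is a two-sided orbit of $U$ with measure $\mu$, and it spans a finite-dimensional space. The orbit is pointwise bounded, so the powers $U^n$, $n\in\mathbb Z$, are bounded on this space. Thus $U$ is diagonalizable there, with unimodular eigenvalues. □

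We now treat $u$ and $\bar u$ as independent unknowns. For a field $K\supset\mathbb C$, a *$K$-state* is a pair $(u,\tilde u)$ of $K$-valued functions on the edges such that:

- $u$ solves (4);
- $\tilde u$ solves (4) with $\alpha_x$ and $\bar\alpha_x$ exchanged;
- $L\tilde L+R\tilde R=\mu(x)$ at every vertex $(x,n)$.

It follows that $L'\tilde L'+R'\tilde R'=\mu(x)$. A physical state gives the $\mathbb C$-state $(u,\bar u)$.

We use four symmetries:

- *Scaling* sends $(u,\tilde u)$ to $(su,s^{-1}\tilde u)$.
- *Time reversal* reflects the lattice in a row and exchanges $u$ and $\tilde u$. It keeps the coins.
- *Space reflection* exchanges $L$ and $R$ and replaces $\alpha_x$ by $-\bar\alpha_{-x}$.
- The exchange of $u$ and $\tilde u$ alone replaces $\alpha_x$ by $\bar\alpha_x$.

Fix real numbers $w_x$ with $w_{x-1}+w_x=\mu(x)$ for all $x$.

**Lemma 2.** *For every $K$-state there are $j_n\in K$, independent of $x$, such that at each vertex $(x,n)$*
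$$L\tilde L=w_x-j_n,\quad R\tilde R=w_{x-1}+j_n,\quad L'\tilde L'=w_{x-1}-j_{n+1},\quad R'\tilde R'=w_x+j_{n+1}. \tag{5}$$
*Moreover, $P=\alpha_xR\tilde L$ and $\tilde P=\bar\alpha_x\tilde RL$ satisfy*
$$P\tilde P=\sigma_x^2\,L\tilde L\,R\tilde R,\qquad \rho_x(P+\tilde P)=L'\tilde L'-\rho_x^2L\tilde L-\sigma_x^2R\tilde R. \tag{6}$$

**Proof.** Put $j(x,n)=w_x-L\tilde L=R\tilde R-w_{x-1}$. The identity $L'\tilde L'+R'\tilde R'=\mu(x+1)$ at $(x+1,n-1)$ says that $j(x+2,n)=j(x,n)$. This proves (5), and (6) follows from (4). □

We call $(j_n)$ the *current*. For edges $e,e'$ at the vertex $(x,n)$, the product $u(e)\tilde u(e')$ is a linear combination of $L\tilde L,R\tilde R,P,\tilde P$. It is therefore integral over $\mathbb C[j_n,j_{n+1}]$, and $(j_n,j_{n+1})$ determines it up to two choices.

For a physical state, (5) gives
$$-w_{x-1}\le j_n\le w_x,\qquad -w_x\le j_{n+1}\le w_{x-1}\qquad(x+n\text{ even}). \tag{7}$$
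Both intervals have length $\mu(x)$. In particular the current is bounded.

An edge $e$ is *null* if $u(e)\tilde u(e)=0$.

**Lemma 3.** *In a physical state, every null edge is a side of a plaquette whose other three sides are not null.*

**Proof.** A vertex has at most one null edge, since $\mu>0$. So it is enough to exclude three consecutive parallel null edges. By reflection, suppose that $L=0$ at $(x+i,n+i)$ for $i=0,1,2$.

The $R$-edge from $(x+1,n+1)$ to $(x+2,n+2)$ gives $\mu(x+2)=\rho_{x+1}^2\mu(x+1)$. We also have $L'=0$ at $(x+1,n-1)$ and at $(x+2,n)$. The $R$-edge between these two vertices gives $\mu(x+1)=\rho_{x+2}^2\mu(x+2)$. These equations are incompatible. □

For even $n$, the *window* at time $n$ is $J_n=(j_n,\dots,j_{n+4})$. It determines which edges between the rows $n,\dots,n+3$ are null. We call $J_n$ *connected* if any two vertices of rows $n+1$ and $n+2$ are joined by a path of non-null edges within rows $n,\dots,n+3$. By Lemma 3, the windows of physical states are connected.

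### 4.2 Unique continuation

**Proposition 1.** *Assume (A) or (B). If two physical states agree on a half of column $0$, they are equal.*

**Proof.** Let $\delta$ be their difference. By induction and the symmetries, it suffices to show that
$$\ell:=\delta^L(0,2)=0\quad\text{whenever }\delta(0,n)=0\text{ for all even }n\le0.$$
In this situation $\delta(x,n)=0$ for $n\le-|x|$. For $x\ge0$ put
$$\kappa_x=(\rho_1\cdots\rho_x)^{-1},\qquad \ell_x(k)=\frac{\delta^L(x,2k-x)}{\kappa_x},\qquad r_x(k)=\frac{\delta^R(x+1,2k-x-1)}{\kappa_x}.$$
Then $r_x(1)=0$, and (4) becomes the Szegő-type recursion
$$\ell_x(k)=\ell_{x-1}(k)-\alpha_xr_{x-1}(k),\qquad r_x(k+1)=r_{x-1}(k)-\bar\alpha_x\ell_{x-1}(k). \tag{8}$$
Thus $\ell_x(1)=\ell$, and so $|\ell|\kappa_x\le2\sqrt{\mu(x)}$. Under (A), this proves $\ell=0$.

Now assume (B) and suppose that $\ell\ne0$. The estimates below are for large $x$. They are uniform in $n$ and hold for both states.

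*Step 1: a bound on $\ell_x(k)$.* We have $\mu(x)\ge|\ell|^2\kappa_x^2/4\to\infty$. By (5), $|R'|^2-|L|^2$ and $|R|^2-|L'|^2$ are $O(1)$. Each of the pairs $(L,R')$ and $(L',R)$ determines the vertex with bounded coefficients. Hence all four amplitudes have modulus $\asymp\sqrt{\mu(x)}$, and $\mu(x+1)\asymp\mu(x)$.

The two states have the same $j_n$ for $n\le1$. So at the vertex $(x,2-x)$ their values of $P$ are equal or complex conjugate. These values differ by $\alpha_xR\bar\ell\kappa_x\neq0$. Therefore $\operatorname{Im}P=O(\kappa_x\sqrt{\mu(x)})$ at this vertex.

By (5) and (6), the values of $|L|^2$, $|R|^2$ and $\operatorname{Re}P$ on column $x$, taken in either state, vary by $O(1)$. Hence
$$(\operatorname{Im}P)^2=\sigma_x^2|L|^2|R|^2-(\operatorname{Re}P)^2$$
varies by $O(\mu(x))$. So the bound on $\operatorname{Im}P$ holds on the whole column. It follows that the ratio of any two amplitudes at a vertex varies by $O(\kappa_x/\sqrt{\mu(x)})$.

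Since
$$\frac{L(x,n+2)}{L(x,n)}=\frac{R'}{L}(x,n)\cdot\frac{L'}{R}(x+1,n+1),$$
there is $\Lambda_x=O(1)$, common to both states, with $L(x,n+2)=\Lambda_xL(x,n)+O(\kappa_x)$. Subtracting the two states gives $\ell_x(k+1)=\Lambda_x\ell_x(k)+O(1)$. Thus there is a constant $C$ such that
$$|\ell_x(k)|\le C^k\qquad(k\ge1,\ x\text{ large}). \tag{9}$$

*Step 2: unbounded sums.* By (8),
$$\ell_x(2)-\ell_{x-1}(2)=\alpha_x\bar\alpha_{x-1}\ell\qquad(x\ge2).$$
By (1) and (9), the sums $\sum_{y=1}^xb_yc_{y-1}$ are bounded. This contradicts (B) unless the coins are periodic.

*Step 3: periodic coins.* If the period is $q$, then (1) gives $\alpha_{x+q}=\chi\alpha_x$ with $|\chi|=1$. The series $f_x(z)=\sum_{k\ge1}\ell_x(k)z^{k-1}$ and $g_x(z)=\sum_{k\ge1}r_x(k)z^{k-1}$ satisfy
$$\begin{bmatrix}f_x\\ g_x\end{bmatrix}=B_x\begin{bmatrix}f_{x-1}\\ g_{x-1}\end{bmatrix},\qquad B_x=\begin{bmatrix}1&-\alpha_x\\-z\bar\alpha_x&z\end{bmatrix}.$$
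Put $M(z)=\operatorname{diag}(1,\chi)B_q\cdots B_1$. Then $f_{kq}$ is the first component of $M^k\,{}^t[f_0,g_0]$.

At $z=0$ the matrix $M$ has eigenvalues $1$ and $0$, and ${}^t[f_0,g_0]={}^t[\ell,0]$ is an eigenvector for $1$. Let $\Lambda(z)$ be the analytic eigenvalue with $\Lambda(0)=1$. By (9), $f_{kq}(z)$ is bounded in $k$ for small $z$. Hence $|\Lambda(z)|\le1$ near $0$, and the maximum principle gives $\Lambda\equiv1$.

Thus $\operatorname{tr}M=1+\det M$. But the coefficient of $z^q$ is $\chi$ on the left and $\chi\rho_1^2\cdots\rho_q^2$ on the right, a contradiction. □

### 4.3 A stationary state over a function field

From now on assume (A) or (B). Choose a physical state $u^\circ$ for which the Zariski closure $V\subset\mathbb C^5$ of its set of windows has the smallest possible dimension $d$. Let $K$ be an algebraic closure of $\mathbb C(t_1,\dots,t_d)$.

Call $J\in V(K)$ *generic* if $\mathbb C(J)$ has transcendence degree $d$. Equivalently, $J$ is a generic point of a $d$-dimensional component of $V$. The generic windows form finitely many orbits under $\operatorname{Aut}(K/\mathbb C)$. They are connected, because an edge that is null at a generic point is null on the whole component, which contains physical windows.

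Let $\mathcal S$ be the set of $K$-states all of whose windows are generic. A state is *normalized* if $u(e_0)=1$, where $e_0$ is the first non-null edge at $(0,2)$ in a fixed ordering.

**Lemma 4.**

1. *Over any extension field of $\mathbb C$, let $J$ be a connected window. In normalized states with $J_0=J$, each amplitude takes only finitely many values, all algebraic over $\mathbb C(J)$.*
2. *The set $\mathcal S$ is not empty.*
3. *Let $J$ be generic, and take finitely many non-zero elements of $K$. There are a place $\wp:K\to\mathbb C\cup\{\infty\}$ over $\mathbb C$, finite and non-zero on these elements, and a number $s>0$ with the following property. For every normalized $K$-state with $J_0=J$, all amplitudes are finite at $\wp$, we have $\wp(\tilde u)=s\,\overline{\wp(u)}$, and $\sqrt s\,\wp(u)$ is a physical state.*

We call the places in part 3 *physical*.

**Proof.** (1) If $e'$ is not null and $e$ shares a vertex with it, then
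$$u(e)=u(e')\,\frac{u(e)\tilde u(e')}{u(e')\tilde u(e')},\qquad \tilde u(e)=\tilde u(e')\,\frac{u(e')\tilde u(e)}{u(e')\tilde u(e')}. \tag{10}$$
Starting at $e_0$ and following non-null paths, we obtain the claim on row $2$ from Lemma 2. By linearity it holds everywhere.

(2) Let $V_1$ be a $d$-dimensional component of $V$. Consider the sets
$$\{k:J_{2k}(u^\circ)\in V_1,\ g(J_{2k}(u^\circ))\ne0\},$$
where $g$ runs over the polynomials that do not vanish identically on $V_1$. They have the finite intersection property, so they lie in an ultrafilter.

The sequence $(T^ku^\circ,T^k\overline{u^\circ})_k$ defines a state over the corresponding ultrapower of $\mathbb C$. Its windows lie in $V$, and $J_0$ is a generic point of $V_1$. The conclusion of Lemma 3 passes to the ultrapower, so all windows are connected. By (1), each window is algebraic over every other, and all have transcendence degree $d$. After normalization, the amplitudes lie in the algebraic closure of $\mathbb C(J_0)$, which is isomorphic to $K$.

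(3) Add $u(e_0)\tilde u(e_0)$, which depends only on $J$, to the given elements. They and their inverses are integral over $\mathbb C[J][1/g]$ for some non-zero $g\in\mathbb C[J]$. Choose a window $J^*$ of $u^\circ$ in the component of $J$ with $g(J^*)\ne0$. Extend evaluation at $J^*$ to a place $\wp$.

All products $u(e)\tilde u(e')$ at vertices of rows $0,\dots,3$ are finite at $\wp$. Apply (10) along edges that are non-null for $J^*$. This shows that the amplitudes are finite on row $2$, and hence everywhere.

By (6), at a vertex of rows $0,\dots,3$ the numbers $\wp(P)$ and $\wp(\tilde P)$ are the physical values in some order. So they are complex conjugate. The matrix $\wp({}^t[L,R]\,[\tilde L,\tilde R])$ is therefore Hermitian of rank one with trace $\mu(x)>0$. Thus $\wp(\tilde u)=s(v)\overline{\wp(u)}$ at each such vertex $v$, with $s(v)>0$.

Since $J^*$ is connected, $s(v)$ equals $s=\wp(u(e_0)\tilde u(e_0))$ on row $2$. The identity extends everywhere by linearity. □

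**Proposition 2.** *Let $(u,\tilde u)\in\mathcal S$ be normalized. Its amplitudes generate a finite extension $F$ of $\mathbb C(J_0)$. There are $p\ge1$, $s\in K^\times$ and $\tau\in\operatorname{Aut}(K/\mathbb C)$ such that*
$$T^pu=s\,\tau(u),\qquad T^p\tilde u=s^{-1}\tau(\tilde u).$$

**Proof.** First, two elements of $\mathcal S$ that agree on a half of column $0$ are equal. Indeed, after a time shift and a common scaling, both are normalized and have the same $J_0$. If they differed, a physical place that is non-zero on one difference of amplitudes would give two physical states contradicting Proposition 1.

Next, there is $k$ such that agreement on $k$ consecutive vertices of column $0$ implies equality. Suppose not. Then there are pairs that agree on arbitrarily long segments of the column but not at an adjacent vertex. Assume that this is the vertex above the segment infinitely often; the other case is the same.

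After a time shift, the segment ends at $(0,4)$. After a common automorphism and scaling, both states are normalized and $J_0$ belongs to a fixed finite set. By Lemma 4(1), each amplitude now has finitely many possible values. A diagonal subsequence gives two elements of $\mathcal S$ that agree at $(0,n)$ for all $n\le4$ and differ at $(0,6)$. This contradicts the first paragraph.

By Lemma 4(1) again, only finitely many normalized elements of $\mathcal S$ have a given $J_0$. So $(u,\tilde u)$ has finitely many conjugates over $\mathbb C(J_0)$, which proves the claim on $F$. It also follows that $\mathcal S$ is finite up to automorphisms and scaling. Two time translates of $(u,\tilde u)$ are therefore equivalent, which gives $p$, $s$ and $\tau$. □

## 5 Results

**Theorem 1.** *Let $\mu\in\mathcal M_s(U)$ and assume (A) or (B). Then $\mu$ is of finite type, unless the walk is an irrational electric walk and $\mu$ is uniform. Under (B) this exception does not occur.*

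**Theorem 2.** *Every uniform measure is stationary for every electric walk. If the walk is not irrational, the measure is of finite type. If the walk is irrational, the measure is not a finite sum of elements of $\widetilde{\mathcal M}_s(U)$.*

**Remark 1.** A probability measure always satisfies (A) and is not uniform. So, for arbitrary coins with non-zero entries, every stationary probability measure is a finite sum of measures of $\ell^2$-eigenvectors. If $\inf|b_x|>0$, then all stationary measures of subexponential growth are of finite type if and only if the walk is not an irrational electric walk.

### 5.1 Poles of the amplitudes

In this subsection $d\ge1$, and $(u,\tilde u)$, $F$, $p$, $\tau$ are as in Proposition 2. Fix a normal projective variety with function field $F$. Let $\nu$ be the order of vanishing along a prime divisor.

For a vertex $v$, let $m(v)$ be the minimum of $\nu(u(e))$ over its four edges. Define $\tilde m(v)$ from $\tilde u$ in the same way, and put
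$$N_n=\min\{0,\nu(j_n),\nu(j_{n+1})\}.$$

**Lemma 5.**

1. *At least three edges at $v$ attain $m(v)$. Hence $v$ has at most one neighbour with larger $m$. The same holds for $\tilde m$.*
2. *On row $n$ we have $m+\tilde m=N_n$.*
3. *Suppose that $N_n<N_{n+1}$. For each vertex of row $n$, one upper neighbour has larger $m$, the other has larger $\tilde m$, and neither function is larger at a lower neighbour. In particular $N_{n-1}\le N_n$.*
4. *If $N_{n-1}=N_n<N_{n+1}$, then $m$ and $\tilde m$ are bounded below, and $N_{n+2}=N_n$ or $N_{n+3}=N_n$.*

**Proof.** Part (1) holds because any two amplitudes at $v$ generate the others over $\mathbb C$.

For (2), note that $m+\tilde m$ is the minimum of $\nu$ on $L\tilde L,R\tilde R,P,\tilde P$. The elements $1,j_n,j_{n+1}$ are linear combinations of these four, so $m+\tilde m\le N_n$. Conversely, (5) and (6) give $\nu(P+\tilde P)\ge N_n$ and $\nu(P\tilde P)\ge2N_n$. So all four have order at least $N_n$.

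Part (3) follows from (1) and (2).

For (4), part (3) shows that $m$ and $\tilde m$ are constant on rows $n-1$ and $n$, say equal to $m_0$ and $\tilde m_0$. By linearity, $m\ge m_0$ and $\tilde m\ge\tilde m_0$ everywhere. Put $Z=\{m>m_0\}$ and $\tilde Z=\{\tilde m>\tilde m_0\}$. By (1), a vertex outside $Z$ has at most one neighbour in $Z$, and likewise for $\tilde Z$.

Suppose that rows $n+2$ and $n+3$ lie in $Z\cup\tilde Z$. By (3), row $n+1$ alternates between $Z\setminus\tilde Z$ and $\tilde Z\setminus Z$. A vertex of the first kind has an upper neighbour $v\in Z\setminus\tilde Z$. The other lower neighbour of $v$ lies in $\tilde Z\setminus Z$, so its second upper neighbour $v'$ lies in $\tilde Z\setminus Z$.

Now $v$ has a lower neighbour in $\tilde Z$, and $v'$ has a lower neighbour in $Z$. Their common upper neighbour can therefore lie in neither set, a contradiction. □

**Proposition 3.** *Suppose that $N_n<\min\{N_0,N_1,N_2\}$ for some $\nu$ and some $n$. Then the walk is electric and $\mu$ is uniform.*

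**Proof.** By time reversal we may assume that $n<0$. The largest such negative index $k$ satisfies $N_k<N_{k+1},N_{k+2},N_{k+3}$. Lemma 5(3) and (4) give $N_{k-1}<N_k$. By induction, $N_n$ is strictly increasing for $n\le k$. From now on we consider only rows far below $k$.

*Step 1: the pattern of the poles.* By Lemma 5(3), the increments of $(m,\tilde m)$ along the two upper edges of a vertex of row $n$ are $(h_n,0)$ and $(0,h_n)$, where $h_n=N_{n+1}-N_n>0$. Comparing the two paths around a plaquette shows that its opposite sides have equal increments.

Hence $m$ increases along all $R$-edges or along all $L$-edges. After exchanging $u$ and $\tilde u$ if necessary, the first case holds. At each vertex, $R'$ is then the edge that does not attain $m$, and $\tilde L'$ is the edge that does not attain $\tilde m$. So $\nu(L\tilde L)=N_n<0$, and $\nu(j_n)=N_n$.

Write $f=o(g)$ if $\nu(f)>\nu(g)$. Then $1/j_n=o(1)$ and $1/j_n=o(1/j_{n+1})$.

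*Step 2: two exact identities.* At each vertex put $y=R'/(\bar\alpha_xL)$, so that $y=o(1)$. By (4),
$$\rho_xR=\bar\alpha_x(1+y)L,\qquad \rho_xL'=(1+\sigma_x^2y)L.$$
Multiplying $\tilde R'=-\alpha_x\tilde L+\rho_x\tilde R$ by $R'$ and using (5), we get
$$w_x+j_{n+1}=y\Big[\sigma_x^2(j_n-w_x)+\rho_x^2\,\frac{j_n+w_{x-1}}{1+y}\Big]. \tag{11}$$
In particular, $y=(1+o(1))\,j_{n+1}/j_n$.

Consider the plaquette with vertices $b=(x,n-1)$, $l=(x-1,n)$, $r=(x+1,n)$ and $t=(x,n+1)$. Its four edges satisfy the tautology
$$(L'/R')_b\,(L/R)_t=(L/R')_l\,(L'/R)_r.$$
In terms of $y$, this reads
$$\frac{\bar\alpha_{x-1}\bar\alpha_{x+1}}{\bar\alpha_x^2}=\frac{y_b\,(1+y_t)(1+\sigma_{x+1}^2y_r)}{y_l\,(1+y_r)(1+\sigma_x^2y_b)}. \tag{12}$$

*Step 3: the coins.* The right-hand side of (12) equals $(1+o(1))\,j_n^2/(j_{n-1}j_{n+1})$, whose residue does not involve $x$. So the left-hand side depends only on the parity of $x$. This gives $\alpha_{x+2}=\eta Q^x\alpha_x$ for some constants $\eta$ and $Q$.

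Since $|\alpha_x|<1$, we have $|Q|\le1$. Suppose that $|Q|<1$. Then $\sum_{x>0}\sigma_x^2<\infty$, so (B) fails and (A) gives $\inf\mu=0$. By (7), every physical current has period $2$, which contradicts $d\ge1$. Hence $|Q|=1$. Boundedness in both directions gives $|\eta|=1$, so (2) holds.

*Step 4: the measure.* Now $\rho_x$ and $\sigma_x$ have period $2$. Put $\Delta_x=w_{x+2}-w_x$ and $\hat y(x,n)=y(x+2,n)$. Divide (11) by $j_n$ and subtract its instances at $x+2$ and $x$. At the vertex $(x,n)$ this gives
$$\hat y-y=\frac{\Delta_x+o(1)}{j_n},\qquad \frac{\hat y}{y}=1+\frac{\Delta_x+o(1)}{j_{n+1}}.$$
Now divide (12) at $x+2$ by (12) at $x$. Only $y_l$ and $y_t$ contribute at the order $1/j_{n+1}$, so
$$1=1+\frac{\Delta_x-\Delta_{x-1}+o(1)}{j_{n+1}}.$$
Hence $\Delta_x$ is a constant $\Delta$, and $\mu(x+1)-\mu(x)=\Delta$ for all $x$. Since $\mu>0$ on $\mathbb Z$, we have $\Delta=0$. □

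**Proposition 4.** *Suppose that $N_n\ge\min\{N_0,N_1,N_2\}$ for all $\nu$ and all $n$. Then $\mu$ is of finite type.*

**Proof.** *Step 1: the current is a trigonometric polynomial.* The poles of all $j_n$ are bounded by those of $j_0,\dots,j_3$. So $1$ and the $j_n$ span a finite-dimensional complex space $E$, on which $\tau j_n=j_{n+2p}$.

By Lemma 4(3), the physical places give linear functionals that separate the points of $E$. Physical currents are bounded, so the powers $\tau^i$, $i\in\mathbb Z$, are bounded on $E$. Thus $\tau|_E$ is diagonalizable with unimodular eigenvalues. The means
$$\langle j_n\rangle=\lim_{I\to\infty}\frac1I\sum_{i=0}^{I-1}j_{n+2pi}$$
exist in $E$ and are fixed by $\tau$.

*Step 2: the means lie in $\mathbb C$.* Suppose that $f\in E\setminus\mathbb C$ is fixed by $\tau$. Take a physical place $\wp$ and put $h=f-\wp(f)\neq0$.

For $0\le r<p$, the element $h$ is algebraic over $\mathbb C(J_{2r})$. So there are polynomials $g_k$ with
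$$\sum_kg_k(J_{2r})h^k=0,\qquad g_0(J_{2r})\neq0.$$
Applying $\tau^i$ and then $\wp$ gives $g_0(\wp(J_{2r+2pi}))=0$ for all $i\in\mathbb Z$. The points $\wp(J_{2r+2pi})$ thus lie in a proper subvariety of the component with generic point $J_{2r}$.

So all windows of one physical state lie in a variety of dimension less than $d$. This contradicts the choice of $d$.

*Step 3: if $N_n$ is a constant $N$, then $m$ is constant.* Here $\tilde m=N-m$. So each vertex has at most one neighbour with larger $m$ and at most one with smaller $m$.

If $m$ jumps across an edge, it therefore jumps across the opposite side of each adjacent plaquette. This gives an infinite ladder of parallel edges $e$, one between each two consecutive rows. Each of them satisfies $\nu(u(e)\tilde u(e))>N$. If $N<0$, then (5) gives $\nu(j_n)>N$ for all $n$, which is impossible. So $N=0$.

Suppose that these are $L$-edges; the case of $R$-edges is the same with signs reversed. For every $n$, the residue of $j_n$ at $\nu$ is then $w_{x_n}$ for some $x_n\equiv n \pmod 2$. The residue map is linear on $E$ and fixes $\mathbb C$. By Step 2, $\langle j_n\rangle$ is therefore the mean of the numbers $w_{x_{n+2pi}}$.

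Let $\wp$ be a physical place. By (7), each $\wp(j_{n+2pi})$ is at most each of these numbers, and hence at most $\langle j_n\rangle$. So the real trigonometric polynomial $i\mapsto\wp(j_{n+2pi})$ never exceeds its mean, and it must be constant.

Thus $\wp(j_n)=\langle j_n\rangle$ for all physical $\wp$. It follows that $j_n\in\mathbb C$ for all $n$, which contradicts $d\ge1$.

*Step 4: conclusion.* If $N_n$ is not constant, then $\min\{N_0,N_1,N_2\}<0$. This happens for only finitely many prime divisors. For these, $N_n$ attains its minimum next to a larger value. Lemma 5(3) and (4), with time reversal if needed, show that $m$ is bounded below.

For all other prime divisors, $m$ is constant by Step 3. It equals $m(0,0)$, which is non-negative with finitely many exceptions.

Hence the poles of all $u(e)$ are bounded by one divisor, and the $u(e)$ span a finite-dimensional complex space. Choose a basis $f_1,\dots,f_r$ among them. Write $u=\sum_lf_l\psi_l$ with complex solutions $\psi_l$. Proposition 2 gives
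$$\sum_lf_l\,T^p\psi_l=\sum_ls\,\tau(f_l)\,\psi_l.$$
Applying $\mathbb C$-linear functionals on $K$ shows that the span of the $\psi_l$ is $T^p$-invariant. This span contains $\wp(u)$ for a physical place $\wp$. Lemma 1 finishes the proof. □

### 5.2 Proof of Theorem 2

Define
$$(Su)^L(x,n)=e^{-i\omega(x+n)/2}u^L(x+2,n),\qquad (Su)^R(x,n)=e^{i\omega(x-n)/2+i\omega_0}u^R(x+2,n).$$
By (2), $S$ maps solutions to solutions, and $TS=e^{-i\omega}ST$. A solution is determined by row $0$, so the solutions of $Su=u$ form a two-dimensional space.

For such a solution, $|L|$ and $|R|$ are constant on each row. Hence
$$\|u(x,n+1)\|^2=|u^L(x,n+1)|^2+|u^R(x+2,n+1)|^2=\|u(x+1,n)\|^2.$$
So $\|u\|$ is constant. The construction in Lemma 1 then shows that uniform measures are stationary. If $\omega/2\pi$ is rational, a power of $T$ preserves the two-dimensional space, and Lemma 1 gives finite type.

Now let $\omega/2\pi$ be irrational, and suppose that the constant $1$ is a finite sum of eigenfunction measures. For some $r$, consider the tuples $(\zeta_l,u_l)_{l\le r}$ with
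$$|\zeta_l|=1,\qquad Tu_l=\zeta_lu_l,\qquad \sum_l\|u_l(x,n)\|^2=1\ \text{ at every vertex}.$$
They form a non-empty set, compact under pointwise convergence. The map $(\zeta_l,u_l)\mapsto(e^{-i\omega}\zeta_l,Su_l)$ is a homeomorphism of this set. Take a minimal closed invariant subset.

For some $l$ and some $c>0$, the open condition $\|u_l(0,0)\|>c$ holds at a point of this subset. By minimality, every orbit satisfies it with uniformly bounded gaps. The transfer matrices are bounded, so $\|u_l(x,n)\|$ is bounded below uniformly on the subset. Moreover, $\zeta_l$ takes every value on the unit circle.

Thus for every $|\lambda|=1$, the recursion (3) has a solution $v_x$ whose norm is bounded above and below, uniformly in $x$ and $\lambda$. Complete each $v_x$ by an orthogonal vector to a basis of determinant $1$. In these bases the $A_x(\lambda)$ are unipotent upper triangular with bounded entries. Hence $\|A_x\cdots A_1\|=O(x)$ uniformly on the unit circle.

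However, the upper left entry of $A_x\cdots A_1$ is a Laurent polynomial in $\lambda$ with leading coefficient $(\rho_1\cdots\rho_x)^{-1}$. This coefficient grows exponentially, a contradiction. □

### 5.3 Proof of Theorem 1

If $d=0$, then $K=\mathbb C$, and Proposition 2 gives $T^pu=su$. Lemmas 4(3) and 1 show that $\mu$ is of finite type.

If $d\ge1$, then Propositions 3 and 4 show that either $\mu$ is of finite type, or the walk is electric and $\mu$ is uniform. In the second case, Theorem 2 gives finite type unless the walk is irrational.

Finally, for an electric walk, (1) and (2) give
$$b_{x+2}c_{x+1}=e^{i\omega}b_xc_{x-1}.$$
If the walk is irrational, this sequence is not periodic and has bounded partial sums. So (B) fails. □

### 5.4 Periodic and random coins

**Theorem 3.** *Let $(C_x)$ be periodic. Every $\mu\in\mathcal M_s(U)$ is of finite type and satisfies exactly one of the following.*

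- *Bounded type: $\mu(x)\asymp1$ on $\mathbb Z$.*
- *Quadratic type: $\mu(x)\asymp1+x^2$ on $\mathbb Z$.*
- *Exponential type: $\mu(x)\asymp c^{|x|}$ for some $c>1$, as $x\to+\infty$ or as $x\to-\infty$.*

*For every $r$, some periodic walk has a stationary measure that is not a sum of $r$ or fewer elements of $\widetilde{\mathcal M}_s(U)$.*

**Proof.** Condition (B) holds, so $\mu$ is of finite type. The product $M$ of the matrices (3) over a period has $|\det M|=1$. Let $v\neq0$.

If the eigenvalues of $M$ are unimodular, then $\|M^kv\|\asymp1$ or $\|M^kv\|\asymp1+|k|$. Otherwise $\|M^kv\|$ is comparable to an exponential at each end, and it grows at one end at least. So each eigenfunction measure has one of the three types, and so does every finite sum.

Suppose that the last claim fails for some $r$. Take $\theta_k\in\pi\mathbb Q$ converging to $\theta\notin\pi\mathbb Q$. The coins $e^{i\theta_kx}H$ are periodic and electric, so the constant $1$ is a sum of at most $r$ of their eigenfunction measures. These eigenfunctions are bounded by $1$. A pointwise convergent subsequence gives such a representation for the coins $e^{i\theta x}H$, contrary to Theorem 2. □

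**Remark 2.** The types in [11] are defined through limits. We use $\asymp$ because a periodic coin modulates the measure. Our exponential type also allows one end to be bounded or quadratic.

**Theorem 4.**

1. *Let the $C_x$ be i.i.d., with law supported in a compact set of unitary matrices with non-zero entries. Almost surely, every stationary measure is of finite type.*
2. *Let $C_x=e^{i\theta_x}C$, where $C$ is a fixed unitary matrix with non-zero entries and the $e^{i\theta_x}$ are i.i.d. with a non-atomic law. Almost surely, $\mathcal M_s(U)=\widetilde{\mathcal M}_s(U)$.*

**Proof.** (1) Fix a coin in the support, with off-diagonal entries $b$ and $c$. Almost surely both half-lines contain arbitrarily long runs on which $|b_xc_{x-1}-bc|\le|bc|/2$. So (B) holds, and Theorem 1 applies.

(2) Here $\rho_x=\rho$ and $\sigma_x=\sigma$ are constant. Normalize $\alpha_0=\sigma$. By (1),
$$\alpha_{x+1}/\alpha_x=e^{i(\theta_x+\theta_{x+1})}\det C.$$
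So $\alpha_1,\alpha_2,\dots$ are almost surely algebraically independent over $\mathbb Q$. Fix a realization with this property for which the conclusion of part 1 holds.

Let $\mu\in\mathcal M_s(U)$, and let $u$ be the physical state given by a finite sum of eigenfunctions. Let $F_0$ be the field generated over $\mathbb Q$ by $\rho$, $\sigma$, the eigenvalues, the values $\Psi^L(0)$ and $\Psi^R(1)$ of these eigenfunctions, and their complex conjugates. Put $F_x=F_0(\alpha_1,\dots,\alpha_x)$. Since $F_0$ is finitely generated, $\alpha_x$ is transcendental over $F_{x-1}$ for all large $x$.

By (3), the amplitudes $L'$ and $R$ on column $x$ and their conjugates lie in $F_{x-1}$. By (4),
$$\rho^2\mu(x)=|L'|^2+|R|^2-\alpha_xR\overline{L'}-\sigma^2\alpha_x^{-1}\overline RL'.$$
Subtract this identity at two different times. For large $x$, transcendence shows that both $R\overline{L'}$ and
$$|L'|^2+|R|^2=2w_{x-1}+j_n-j_{n+1}$$
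are constant along column $x$.

Using both parities of $x$, we find that $j_{n+2}-j_n$ does not depend on $n$. It vanishes because the current is bounded. So $|L'|$, $|R|$ and $R\overline{L'}$ are all constant along these columns.

Therefore $Tu$ is a unimodular multiple of $u$ at each vertex far to the right. The multiplier is the same at both ends of a non-null edge. By Lemma 3 it is a constant $\lambda^2$ on a whole column, and hence $Tu=\lambda^2u$. The function $\Psi(x)=\lambda^{-n}u(x,n)$, with any $n\equiv x \pmod 2$, is an eigenfunction with $\phi(\Psi)=\mu$. □

## 6 Summary

Under a growth condition on the measure, or under condition (B) on the coins, every stationary measure of a two-state walk comes from finitely many generalized eigenfunctions. The only exception is the uniform measure of an irrational electric walk. As a consequence, the three types found in [11] for eigenfunction measures of the Hadamard walk extend, in the form of Theorem 3, to all stationary measures of all periodic walks.

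The equality $\mathcal M_s(U)=\widetilde{\mathcal M}_s(U)$ holds almost surely for the Hadamard walk with non-atomic random phases. It fails for some periodic walks and for every irrational electric walk.

We have not determined the least number of eigenfunctions for a given periodic walk, including the Hadamard walk itself. We also do not know whether the first assertion of Theorem 1 holds when both (A) and (B) fail.
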